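# The image of the free-field realization of the $osp(2n|2n)$ current algebra at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** At generic level $k$, the free-field realization of the $osp(2n|2n)$ current algebra is the joint kernel of its screening charges. We determine its image at every level. For $k\ne2$, a state belongs to the current algebra if and only if the screening charges annihilate it to first order in a deformation of the level. The first-order condition can be dropped for irrational $k$ and for $k=2+1/q$, with $q$ a positive integer, but not in general. The proof uses a reduction to rank one that also applies to the other classical and exceptional series. At the critical level this reduction describes the centre.

*PACS:* 11.25.Hf

## 1 Introduction

Current superalgebras govern conformal field theories arising in disordered systems [1] and in string theory [2]. The $osp(2n|2n)$ models are of special interest because their central charge vanishes. Computations in them often start from a free-field realization and its screening charges.

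For Lie algebras such realizations go back to Wakimoto [3] and to Feigin and Frenkel [4]; see also [5, 6]. Rasmussen [7] treated superalgebras. Yang and Zhang [8] found explicit currents and screening currents for $osp(2n|2n)$, and the other orthosymplectic series followed in [9]. In these constructions the currents commute with the screening charges. Genra, Iwane and Nakatsuka [10] recently proved a converse. For every basic classical simple Lie superalgebra the realization is injective, and at *generic* level its image is the joint kernel of the charges.

At rational levels the joint kernel can be too large, as is known for $sl(2)$ [11]. To our knowledge, no description of the image valid at all levels has been given in higher rank.

In this paper we give one. Let $S_1,\dots,S_{2n}$ be the screening charges of [8], and let $\tilde S_i$ be the logarithmic charges defined in (5.2) below. For **every** $k\neq2$, a state $v$ of the free-field algebra lies in the current algebra if and only if there is a state $v'$ with
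$$S_iv=0,\qquad \tilde S_iv=S_iv',\qquad i=1,\dots,2n. \tag{1.1}$$
This is Theorem 2, which covers $osp(2m|2n)$, $gl(m|n)$ and all simple Lie algebras. It rests on Theorem 1, which describes the image by rank-one conditions at all levels, including the critical one.

Several of our tools have precedents. Jet schemes were used to prove injectivity of Miura maps in [12, 13]. Reduction to rank one outside codimension two is classical in invariant theory, and a rank-one intersection description of W-algebras appears in [14]. Screening operators over a power series ring were used in [15].

Section 2 fixes notation and section 3 constructs the realizations we need. Section 4 determines their image, and section 5 proves (1.1). Section 6 contains concluding remarks, and Appendix A the rank-one computations.

## 2 Notation and preliminaries

Let $\mathfrak g$ be a simple Lie algebra, $gl(m|n)$, $osp(M|2n)$, $D(2,1;a)$, $F(4)$, $G(3)$, or a Levi subalgebra of one of these. Fix a nondegenerate even invariant form $(\,,)$, and use it to identify the Cartan subalgebra $\mathfrak h$ with its dual. Let $\Delta$ be the set of roots, $\mathfrak g_0$ the even part, and $W$ the Weyl group of $\mathfrak g_0$.

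The current algebra $V_\kappa(\mathfrak g)$ is the universal vertex superalgebra with OPEs
$$x(z)y(w)\sim\frac{B(x,y)}{(z-w)^2}+\frac{[x,y](w)}{z-w},\qquad B(x,y)=\kappa(x,y)-\tfrac12\,\mathrm{str}_{\mathfrak g}(\mathrm{ad}\,x\,\mathrm{ad}\,y).$$
For simple $\mathfrak g$ this means $\kappa=k+h^\vee$. For an even root $\alpha$ put $\kappa_\alpha=2\kappa/(\alpha,\alpha)$. We call $\alpha$ *resonant* if $\kappa_\alpha=p/q$ with coprime integers $p\ge2$, $q\geq1$.

For $osp(2m|2n)$ we use the form $\frac12\mathrm{str}$, so $(\epsilon_i,\epsilon_j)=\delta_{ij}=-(\delta_i,\delta_j)$. When $m=n$ we have $\kappa=k-2$, as in [8]. The distinguished simple roots are
$$\delta_1-\delta_2,\ \dots,\ \delta_n-\epsilon_1,\ \epsilon_1-\epsilon_2,\ \dots,\ \epsilon_{m-1}-\epsilon_m,\ \epsilon_{m-1}+\epsilon_m,$$
where $\epsilon_0$ means $\delta_n$ if $m=1$.

Let $\alpha$ be an isotropic simple root of a Borel subalgebra $\mathfrak b$. The *odd reflection* in $\alpha$ gives a Borel subalgebra $\mathfrak b'$ with the same even part. It replaces $\alpha$ by $-\alpha$. It replaces any other simple root $\eta$ by $\eta'=\eta+\alpha$ if $(\alpha,\eta)\ne0$, and by $\eta'=\eta$ otherwise.

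We shall also work over $A=\mathbb C[[t]]$, $A_s=A/t^s$ and $F=\mathbb C((t))$, with $\hat\kappa=\kappa+t$ in place of $\kappa$.

## 3 Free-field realization of the currents

### 3.1 Differential operator realization

A set of simple roots of $\mathfrak b=\mathfrak h\oplus\mathfrak n$ defines a parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak u$, with opposite $\mathfrak p_-=\mathfrak l\oplus\mathfrak u_-$. It also defines a $\mathbb Z$-grading, the *height*, which is zero on $\mathfrak l$ and positive on $\mathfrak u$. Put $U=\exp\mathfrak u$ and $N=\exp\mathfrak n$.

For $u\in U$, split $\mathrm{Ad}(u)x=x_++x_{\mathfrak l}+x_-$ along $\mathfrak u\oplus\mathfrak l\oplus\mathfrak u_-$. Then $x\in\mathfrak g$ acts on coinduced modules by
$$\sigma_{\mathfrak p}(x)=\xi(x)+x_{\mathfrak l}\ \in\ \mathrm{Vect}(U)\oplus\mathcal O(U)\otimes\mathfrak l,$$
where $\xi(x)$ is the vector field $u\mapsto x_+u$. For $\mathfrak p=\mathfrak b$ this is the differential realization of [8].

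As a function on $X_{\mathfrak p}=T^*U\times\mathfrak l^*\cong U\times\mathfrak p_-$, the operator $\sigma_{\mathfrak p}(x)$ is the pullback of $x$ under
$$\mu_{\mathfrak p}:X_{\mathfrak p}\to\mathfrak g,\qquad (u,y)\mapsto \mathrm{Ad}(u^{-1})y .$$
Write $N=N_{\mathfrak l}U$ with $N_{\mathfrak l}=\exp(\mathfrak n\cap\mathfrak l)$. Transitivity of coinduction gives $\sigma_{\mathfrak b}=(1\otimes\sigma^{\mathfrak l}_{\mathfrak b})\sigma_{\mathfrak p}$. Here and below, a superscript $\mathfrak l$ denotes the same construction for $\mathfrak l$. In particular $\mu_{\mathfrak b}$ factors through $X_{\mathfrak p}$.

### 3.2 Free-field realization

Choose $\mathfrak h$-homogeneous coordinates on $U$. Let $M(U)$ be generated by one pair $\beta(z)\gamma(w)\sim(z-w)^{-1}$ for each coordinate, with the parity of that coordinate. Put
$$\mathbb W_{\mathfrak p}=M(U)\otimes V_\kappa(\mathfrak l).$$
Thus $\mathbb W_{\mathfrak b}=M(N)\otimes\pi$, where $\pi$ is generated by bosons with $a_h(z)a_{h'}(w)\sim\kappa(h,h')(z-w)^{-2}$.

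Give $\gamma$ degree $0$, and give $\beta$, the currents and $\partial$ degree $1$. The degree zero part of $\mathbb W_{\mathfrak p}$ is $\mathcal O(U)$. The degree one part contains the one-forms $f(\gamma)\partial\gamma$, and the quotient by them is $\mathrm{Vect}(U)\oplus\mathcal O(U)\otimes\mathfrak l$. By Wick's theorem, the product $a_{(0)}b$ induces the commutator on this quotient. If $\omega$ is a one-form, then $a_{(1)}\omega$ is its contraction with the vector field of $a$.

Functions have height $\le0$ and one-forms have height $<0$. So an operator of height $\ge0$ has a unique homogeneous lift to degree one. Applied to coordinate vector fields, this shows that $M(U)$ does not depend on the homogeneous coordinates.

The next statement is known for Lie algebras [5, 6], and for superalgebras when $\mathfrak p=\mathfrak b$ [7, 10]. We need the parabolic super case together with uniqueness.

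**Proposition 1.** *Over any commutative coefficient algebra there is a unique homomorphism $\Phi_{\mathfrak p}:V_\kappa(\mathfrak g)\to\mathbb W_{\mathfrak p}$ that preserves degrees and weights and lifts $\sigma_{\mathfrak p}$. Moreover $\Phi_{\mathfrak b}=(1\otimes\Phi^{\mathfrak l}_{\mathfrak b})\Phi_{\mathfrak p}$.*

**Proof.** We suppress signs, as one may by using even points over a Grassmann algebra. For $x\in\mathfrak p$, $\Phi(x)$ must be the unique homogeneous lift. The fields $\xi(e)$, for $e$ in a basis of $\mathfrak u$, form an $\mathcal O(U)$-basis of $\mathrm{Vect}(U)$. Hence for $y\in\mathfrak u_-$ exactly one lift satisfies $\Phi(e)_{(1)}\Phi(y)=B(e,y)$ for all $e\in\mathfrak u$. This proves uniqueness.

It remains to show that the one-forms $D$ and the functions $G$ given by
$$D(x,y)=\Phi(x)_{(0)}\Phi(y)-\Phi([x,y]),\qquad G(x,y)=\Phi(x)_{(1)}\Phi(y)-B(x,y)$$
vanish. By construction and by height, $G(\mathfrak u,\mathfrak g)=0$. For $x,y\in\mathfrak l$ the vector fields are linear in exponential coordinates. Their lifts contribute $-\mathrm{str}_{\mathfrak u}(\mathrm{ad}\,x\,\mathrm{ad}\,y)$ to the double pole, which turns the form $B$ of $\mathfrak l$ into that of $\mathfrak g$. So $G(\mathfrak l,\mathfrak l)=0$.

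For $e\in\mathfrak u$, the identity $[a_{(1)},b_{(0)}]=(a_{(0)}b)_{(1)}+(a_{(1)}b)_{(0)}$ gives
$$\Phi(e)_{(1)}D(x,y)=D(e,x)_{(1)}\Phi(y)+G([e,x],y). \tag{3.1}$$
If $x\in\mathfrak u$, then $D(e,x)=0$ by height, so the right side vanishes. Thus $D(\mathfrak u,\mathfrak g)=0$. Since $\Phi(e)_{(0)}$ is a derivation, it follows that
$$\xi(e)G(x,y)=G([e,x],y)+G(x,[e,y]).$$
Every $G(x,y)$ vanishes at $1\in U$, because a pair of total height zero lies in $\mathfrak l\times\mathfrak l$ or has a member in $\mathfrak u$. Hence all derivatives of $G$ vanish there, and $G=0$. Now (3.1) gives $D=0$. The last assertion follows from uniqueness. $\square$

By uniqueness, $\Phi_{\mathfrak b}$ for $osp(2n|2n)$ is the realization of [8], with $a_{H_i}=\sqrt{k-2}\,\partial\phi_i$.

## 4 The image of the realization

A simple root $\alpha$ of $\mathfrak b$ defines a minimal parabolic subalgebra $\mathfrak p_\alpha=\mathfrak l_\alpha\oplus\mathfrak u_\alpha$. Up to an abelian summand, $\mathfrak l_\alpha$ is $sl(2)$, $gl(1|1)$ or $osp(1|2)$. Put
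$$j_{\mathfrak b,\alpha}=1\otimes\Phi^{\mathfrak l_\alpha}_{\mathfrak b}:\mathbb W_{\mathfrak p_\alpha}\to\mathbb W_{\mathfrak b},\qquad \mathbb W_{\mathfrak b}^\alpha=\mathrm{Im}\,j_{\mathfrak b,\alpha}.$$
Step 1 below shows that these maps are injective.

If $\alpha$ is isotropic, $\mathfrak p_\alpha$ is also a minimal parabolic subalgebra for the reflected $\mathfrak b'$. We obtain an isomorphism
$$\tau_\alpha=j_{\mathfrak b',-\alpha}\,j_{\mathfrak b,\alpha}^{-1}:\mathbb W^\alpha_{\mathfrak b}\to\mathbb W^{-\alpha}_{\mathfrak b'},\qquad\text{with}\quad \tau_\alpha\Phi_{\mathfrak b}=\Phi_{\mathfrak b'} .$$

A *complete system* for $\mathfrak b$ consists of Borel subalgebras $\mathfrak b_0=\mathfrak b,\dots,\mathfrak b_r$ and a set $\Sigma_j$ of simple roots of each $\mathfrak b_j$. Each $\mathfrak b_j$ with $j\geq1$ is obtained from an earlier $\mathfrak b_i$ by the odd reflection in a root of $\Sigma_i$. The union $\Sigma=\bigcup\Sigma_j$ must satisfy two conditions:

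(a) the reflections in the non-isotropic roots of $\Sigma$ generate $W$;

(b) every root is $W$-conjugate to a multiple of a root in $\Sigma$.

Such a system always exists: take all Borel subalgebras with the given even part, and all their simple roots. They correspond to the chambers into which the root hyperplanes cut one Weyl chamber, and adjacent chambers differ by an odd reflection. Every wall of the Weyl chamber, and a $W$-conjugate of every root hyperplane, is a wall of one of them.

For simple Lie algebras, and for $gl(m|n)$ and $sl(2|1)$ with exactly one odd simple root, the simple roots of $\mathfrak b$ alone form a complete system.

We say that $v\in\mathbb W_{\mathfrak b}$ *satisfies the rank-one conditions* if there are $v_j\in\mathbb W_{\mathfrak b_j}$, with $v_0=v$, such that:

- $v_j\in\mathbb W^\alpha_{\mathfrak b_j}$ for all $\alpha\in\Sigma_j$;
- $v_j=\tau_\alpha v_i$ when $\mathfrak b_j$ is obtained from $\mathfrak b_i$ by reflection in $\alpha$.

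**Theorem 1.** *For every $\kappa\in\mathbb C$ and every complete system, the image of $\Phi_{\mathfrak b}$ is the set of vectors satisfying the rank-one conditions.*

**Proof.** The conditions are necessary by Proposition 1. We prove that they are sufficient.

*Step 1: symbols.* Filter $\mathbb W_{\mathfrak p}$ and $V_\kappa(\mathfrak g)$ by *order*, the number of $\beta$'s and currents in a monomial. The associated graded algebras are $\mathcal O(JX_{\mathfrak p})$ and $\mathcal O(J\mathfrak g)$, the polynomial superalgebras in the coordinates and all their derivatives. On symbols, $\Phi_{\mathfrak p}$ and $j_{\mathfrak b,\alpha}$ are the pullbacks along $\mu_{\mathfrak p}$ and $X_{\mathfrak b}\to X_{\mathfrak p_\alpha}$. These do not involve $\kappa$.

Let $X_{\mathfrak p,0}$ be the ordinary variety underlying $X_{\mathfrak p}$. The differential of $\mu_{\mathfrak p}$ at $(u,y)\in X_{\mathfrak p,0}$ is invertible exactly when $\mathrm{ad}\,y$ is invertible on $\mathfrak g/\mathfrak p_-$. This defines a nonempty principal open set $\Omega_{\mathfrak p}\subset X_{\mathfrak p,0}$, over which $\mu_{\mathfrak p}$ is étale.

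Write $\mathcal O(J\mathfrak g)=P\otimes\mathbb C[\mathfrak g_0]$, where $P$ is generated by the odd coordinates and by all derivatives of coordinates. Jets commute with étale base change. Étale algebras, and the maps between them, are determined by their reductions modulo a nilpotent ideal. Hence the localization of $\mathcal O(JX_{\mathfrak p})$ over $\Omega_{\mathfrak p}$ is canonically $P\otimes\mathbb C[\Omega_{\mathfrak p}]$.

Fix a basis $p_i$ of $P$. Each symbol then has a unique finite expansion
$$\sum_i p_i\otimes f_i,\qquad f_i\in\mathbb C[\Omega_{\mathfrak p}], \tag{4.1}$$
and our maps act by pulling back the ordinary functions $f_i$. The maps $X_{\mathfrak b,0}\to X_{\mathfrak p,0}\to\mathfrak g_0$ are dominant. So $\Phi_{\mathfrak p}$ and $j_{\mathfrak b,\alpha}$ are injective on symbols. They are therefore injective and preserve the exact order.

*Step 2: descent.* The variety $X_{\mathfrak b_j,0}$ is the same for all $j$. It is open in the Grothendieck–Springer resolution of $\mathfrak g_0$, so its function field $\mathcal K$ is Galois over $\mathbb C(\mathfrak g_0)$ with group $W$. If $\alpha$ is non-isotropic, the function field of $X_{\mathfrak p_\alpha,0}$ is the fixed field of the reflection in $\alpha$. If $\alpha$ is isotropic, then $X_{\mathfrak p_\alpha,0}=X_{\mathfrak b,0}$.

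Let $v\neq 0$ satisfy the conditions. By Step 1, all the $v_j$ have the same order and the same coefficients $f_i\in\mathcal K$ in (4.1). By (a), the $f_i$ are $W$-invariant. So $f_i\in\mathbb C(\mathfrak g_0)$.

*Step 3: absence of poles.* The pullback of $f_i$ is regular on $\Omega_{\mathfrak b}$, and on $\Omega_{\mathfrak p_\alpha}$ for each $\alpha\in\Sigma$. Étale maps are flat, so $f_i$ is regular on the images of these sets in $\mathfrak g_0$. We show that the images meet every irreducible divisor $Y\subset\mathfrak g_0$.

Let $G_0$ be a connected group with Lie algebra $\mathfrak g_0$. Let $d$ be the invariant polynomial on $\mathfrak g_0$ that restricts to $\prod_{\alpha\in\Delta}\alpha$ on $\mathfrak h$.

Suppose $d(y)\ne0$ for some $y\in Y$. Then $y=\mathrm{Ad}(g^{-1})h$ with $h\in\mathfrak h$. The $W$-translates of the big cell $B_-N_0$ cover $G_0$, so we may choose $g$ in the big cell. Then $y\in\mu_{\mathfrak b}(\Omega_{\mathfrak b})$.

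Otherwise $Y$ is a component of $\{d=0\}$, and so it is $G_0$-stable. The fibres of $\mathfrak g_0\to\mathfrak h/W$ all have the same dimension. Hence $Y$ contains an element $y$ whose semisimple part lies in $\mathfrak h$, on exactly one root hyperplane. By (b) we may take this hyperplane to be $\alpha^\perp$ with $\alpha\in\Sigma$. Then $y\in\mathfrak l_\alpha$ and $(1,y)\in\Omega_{\mathfrak p_\alpha}$.

Thus $f_i$ has no polar divisor, and it is a polynomial.

*Step 4: induction.* We have shown that the symbol of $v$ comes from $\mathcal O(J\mathfrak g)$. So it is the symbol of $\Phi_{\mathfrak b}(w)$ for some $w\in V_\kappa(\mathfrak g)$. The vector $v-\Phi_{\mathfrak b}(w)$ satisfies the conditions and has lower order. Induction finishes the proof. $\square$

At the critical level $\kappa=0$, the algebra $\pi$ is central in $\mathbb W_{\mathfrak b}$. Let $\mathfrak z(\mathfrak g)$ be the centre of $V_0(\mathfrak g)$.

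**Corollary 1.** *The map $\Phi_{\mathfrak b}$ identifies $\mathfrak z(\mathfrak g)$ with the set of $v\in\pi$ satisfying the rank-one conditions. For $v\in\pi$, the condition $v\in\mathbb W^\alpha_{\mathfrak b}$ means $v\in\Phi^{\mathfrak l_\alpha}_{\mathfrak b}(\mathfrak z(\mathfrak l_\alpha))$. In particular, for the distinguished simple roots,*
$$\Phi_{\mathfrak b}\big(\mathfrak z(gl(m|n))\big)=\bigcap_i\Phi^{\mathfrak l_{\alpha_i}}_{\mathfrak b}\big(\mathfrak z(\mathfrak l_{\alpha_i})\big).$$

**Proof.** It suffices to show $\mathfrak z(\mathfrak g)=\Phi_{\mathfrak b}^{-1}(\pi)$, since this also applies to each $\mathfrak l_\alpha$. One inclusion follows from injectivity.

Conversely, the image of a central vector has weight zero and is killed by the nonnegative modes of $\mathfrak n$. Its symbol on $J(N\times\mathfrak b_-)$ is then invariant under translations by $JN$. So it is a weight zero function on $J\mathfrak b_-$, that is, a function on $J\mathfrak h$. Subtract an element of $\pi$ with this symbol, and use induction on the order. $\square$

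## 5 Screening currents

### 5.1 The first-order criterion

From now on $\kappa\ne0$. Let $\mathbb W(\lambda)=M(N)\otimes\pi_\lambda$ be the Fock module of highest weight $\lambda\in\mathfrak h^*$, and put $\mathbb W=\mathbb W(0)$. We use the basis of monomials in creation modes, which does not depend on $\kappa$. The *top* of $\mathbb W(\lambda)$ is its degree zero part, a dual Verma module for $\mathfrak g$.

For a simple root $\alpha$, let $s_\alpha(z)$ be the lift of the vector field of left multiplication on $N$ by the root vector. The screening current is
$$S_\alpha(z)=s_\alpha(z)\,e^{-\varphi_\alpha(z)/\kappa}\exp\Big(\sum_{j>0}\frac{a_{\alpha,j}z^{-j}}{j\kappa}\Big),\qquad \varphi_\alpha(z)=\sum_{j>0}\frac{a_{\alpha,-j}z^j}{j}. \tag{5.1}$$
It is understood to include the shift $|0\rangle\mapsto|{-\alpha}\rangle$. The charge $S_\alpha=\mathrm{Res}_zS_\alpha(z):\mathbb W\to\mathbb W(-\alpha)$ preserves degree and supercommutes with the currents [7, 10]. For $osp(2n|2n)$ these are the charges of [8].

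If $\alpha$ is a root of a Levi subalgebra $\mathfrak l$, the factorization $N=N_{\mathfrak l}U$ gives $S_\alpha=1\otimes S_\alpha^{\mathfrak l}$.

The operator $a_{\alpha,j}/\kappa$ does not depend on $\kappa$ for $j>0$. Hence the logarithmic charge
$$\tilde S_\alpha=\mathrm{Res}_z\,\varphi_\alpha(z)S_\alpha(z) \tag{5.2}$$
equals $\kappa^2\,dS_\alpha/d\kappa$.

**Theorem 2.** *Let $\mathfrak g$ be $osp(2m|2n)$, $gl(m|n)$ or a simple Lie algebra, with its distinguished simple roots, and let $\kappa\neq0$. A vector $v\in\mathbb W$ lies in the image of $V_\kappa(\mathfrak g)$ if and only if there is $v'\in\mathbb W$ such that*
$$S_\alpha v=0,\qquad \tilde S_\alpha v=S_\alpha v'\qquad\text{for all simple }\alpha. \tag{5.3}$$
*The equations $S_\alpha v=0$ alone suffice in the following cases:*

1. *$\mathfrak g=osp(2m|2n)$ with $m\ge2$, and $\kappa\notin\mathbb Q$ or $1/\kappa\in\mathbb Z_{>0}$;*
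2. *$\mathfrak g=osp(2|2n)$ and $\kappa\notin\mathbb Q_{<0}$;*
3. *$\mathfrak g$ is $gl(m|n)$ or a simple Lie algebra, and no even simple root is resonant.*

Equations (5.3) say that $v-t\kappa^{-2}v'$ is killed by the screening charges over $A_2$. They are necessary, since the realization and the charges exist over $A_2$. For sufficiency we need four lemmas.

### 5.2 Rank one and odd reflections

Let $I(\lambda)$ be the module over the affine superalgebra induced from the top of $\mathbb W(\lambda)$.

**Lemma 1.** *Over $F$, the natural map $I(\lambda)\to\mathbb W(\lambda)$ is bijective, and every nonzero graded submodule meets the top.*

**Proof.** The Casimir element acts on the top by $c(\lambda)=(\lambda,\lambda+2\rho)$. So the Sugawara operator $L_0$ acts on $I(\lambda)$ as $c(\lambda)/2\hat\kappa$ plus the degree.

A nonzero graded submodule missing the top has, in its lowest degree $j>0$, a highest weight vector of some weight $\mu$. This gives $c(\mu)-c(\lambda)=2j\hat\kappa$, which is impossible because $\hat\kappa\notin\mathbb C$. In particular the natural map is injective. The two modules have the same character, so it is bijective. $\square$

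Over $A$ we may therefore regard $I(\lambda)$ as a submodule of $\mathbb W(\lambda)$ with torsion quotient. The next two lemmas are proved in Appendix A.

**Lemma 2.** *Let $\alpha$ be isotropic and $\mathfrak g=\mathfrak l_\alpha$. Then $\mathbb W(\lambda)/I(\lambda)$ is killed by $t$. It vanishes unless $(\lambda,\alpha)+j\kappa=0$ for some integer $j\geq1$.*

**Lemma 3.** *(i) If the simple root $\alpha$ is isotropic, or even and not resonant, then the kernel of $S_\alpha$ over $A_s$ is $\mathbb W^\alpha_{\mathfrak b}$ for every $s$.*

*(ii) If $\alpha$ is even and $S_\alpha v=0$ over $A_2$, then $v$ lies in $\mathbb W^\alpha_{\mathfrak b}$ modulo $t$.*

The maps $j_{\mathfrak b,\alpha}$ are injective modulo $t$, so $\tau_\alpha$ is defined over each $A_s$. The next lemma carries screening conditions through an odd reflection. Primes refer to $\mathfrak b'$.

**Lemma 4.** *Let $\alpha\neq\eta$ be simple roots with $\alpha$ isotropic. Suppose that they generate $sl(2|1)$, or that $\eta$ is even and orthogonal to $\alpha$. Let $S_\alpha v=S_\eta v=0$ over $A_s$. Then $S'_{\eta'}\tau_\alpha v=0$ over $A_s$, except possibly when $\eta$ is isotropic and $(\alpha,\eta)/\kappa\in\mathbb Z_{>0}$. In that case the equation holds over $A_{s-1}$.*

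**Proof.** By Lemma 3(i), $\tau_\alpha v$ is defined. Let $\mathfrak l_2\oplus\mathfrak u_2$ be the parabolic subalgebra defined by $\{\alpha,\eta\}$.

If $(\alpha,\eta)=0$, then $\mathfrak l_2$ is an orthogonal sum of $gl(1|1)$, $sl(2)$ and an abelian algebra. The maps $\tau_\alpha$ and $S_\eta$ act on different tensor factors, and the claim follows.

Now let $(\alpha,\eta)\ne0$, and put $\mathfrak l=\mathfrak l_\alpha$. The tops of $\mathbb W^{\mathfrak l}_{\mathfrak b}(-\eta)$ and $\mathbb W^{\mathfrak l}_{\mathfrak b'}(-\eta')$ are, up to parity, the same simple $\mathfrak l$-module, with weights $-\eta$ and $-\eta'$. Lemma 1 extends this identification to an isomorphism
$$\chi:\mathbb W^{\mathfrak l}_{\mathfrak b}(-\eta)\to\mathbb W^{\mathfrak l}_{\mathfrak b'}(-\eta')$$
over $F$. Put $\nu=1$ if $(\alpha,\eta)/\kappa\in\mathbb Z_{>0}$, and $\nu=0$ otherwise. By Lemma 2, $t^\nu\chi$ is defined over $A$.

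We claim that, for some $c\in\mathbb C^\times$,
$$S'_{\eta'}\,j_{\mathfrak b',-\alpha}=c\,(1\otimes\chi)\,S_\eta\,j_{\mathfrak b,\alpha}. \tag{5.4}$$
Both maps supercommute with the currents. On tops they give nonzero $\mathfrak g$-maps, defined over $\mathbb C$, from $\mathcal O(U_\alpha)$ to the dual Verma module of $\mathfrak b'$ with highest weight $-\eta'$. Such a map is determined by its restriction to the weight space $\mathcal O(U_\alpha)_{-\eta'}$. This space is one-dimensional, because $\eta'$ is simple for $\mathfrak b'$. So (5.4) holds on the top for a suitable $c$. The image of the difference of the two sides then misses the top, and it vanishes by Lemma 1.

Equation (5.4) gives $S'_{\eta'}\tau_\alpha v=0$ over $A_{s-\nu}$. It remains to treat the case where $\eta$ is even and $\nu=1$.

Here $(\eta,\eta)=-2(\alpha,\eta)$, so $\kappa_\eta<0$ and $\eta$ is not resonant. Apply Lemma 3(i) and Theorem 1 to $\mathfrak l_2$. They show that at $t=0$ the joint kernel of $S_\alpha^{\mathfrak l_2}$ and $S_\eta^{\mathfrak l_2}$ is the image of $V(\mathfrak l_2)$. Subtracting elements of this image order by order in $t$ gives the same statement over $A_s$.

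Thus $v\in M(U_2)\otimes\Phi^{\mathfrak l_2}_{\mathfrak b}(V(\mathfrak l_2))$. Hence $\tau_\alpha v\in M(U_2)\otimes\Phi^{\mathfrak l_2}_{\mathfrak b'}(V(\mathfrak l_2))$, and this space is killed by $S'_{\eta'}$. $\square$

### 5.3 Proof of Theorem 2

Let $v_0$ be killed by all the screening charges over $A_2$. By Lemma 3, it lies in $\mathbb W_{\mathfrak b}^\alpha$ modulo $t$ for every simple $\alpha$. For $gl(m|n)$ and simple Lie algebras, Theorem 1 now gives the result.

For $osp(2m|2n)$ we must also reach the root $2\delta_n$, which has no screening charge in $\mathbb W$. Define $\mathfrak b_{j+1}$ by reflecting $\mathfrak b_j$ in $\delta_n-\epsilon_{j+1}$, for $0\le j<m$. The simple roots of $\mathfrak b_j$ include the set $T_j$, where
$$T_j=\{\delta_n-\epsilon_{j+1},\ \epsilon_{j+1}-\epsilon_{j+2},\dots,\ \epsilon_{m-1}-\epsilon_m,\ \epsilon_{m-1}+\epsilon_m\}\qquad(j\le m-2),$$
$$T_{m-1}=\{\delta_n-\epsilon_m,\ \delta_n+\epsilon_m\},\qquad T_m=\{2\delta_n\}.$$
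The reflection carries the other roots of $T_j$ onto $T_{j+1}$. Take $\Sigma_0$ to be all the distinguished simple roots, $\Sigma_j=\{\delta_n-\epsilon_{j+1}\}$ for $0<j<m$, and $\Sigma_m=T_m$. This is a complete system.

For $j\le m-2$, the other roots of $T_j$ are even. By Lemma 4 and induction, the successive transforms $v_j$ of $v_0$ are defined. For $j\le m-1$ they are killed over $A_2$ by the charges of $T_j$. In particular $v_j\in\mathbb W_{\mathfrak b_j}^{\delta_n-\epsilon_{j+1}}$.

In the last reflection, $\alpha=\delta_n-\epsilon_m$ and $\eta=\delta_n+\epsilon_m$. Therefore
$$(\alpha,\eta)/\kappa=-2/\kappa=1/\kappa_{2\delta_n}.$$
There are two cases.

- If this number is not a positive integer, then $S_{2\delta_n}v_m=0$ over $A_2$, and Lemma 3(ii) applies.
- If it is a positive integer, then $S_{2\delta_n}v_m=0$ over $A_1$. But now $2\delta_n$ is not resonant, so Lemma 3(i) applies.

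In both cases $v_m\in\mathbb W_{\mathfrak b_m}^{2\delta_n}$ modulo $t$. Theorem 1 shows that $v_0$ modulo $t$ lies in the current algebra.

In cases 1–3 of the theorem, no even root used above is resonant, and the exception in Lemma 4 does not occur. The same argument then works over $A_1=\mathbb C$. $\square$

### 5.4 The logarithmic condition is needed

Take $osp(2|2)$ at $k=2-2/q$, with $q$ a positive integer. This includes $k=0$ and $k=1$. The simple roots $\alpha_{1,2}=\delta_1\mp\epsilon_1$ satisfy $(\alpha_1,\alpha_2)/\kappa=q$. Choose odd coordinates $\theta_1,\theta_2$ with momenta $\psi_1,\psi_2$, and an even pair $\beta,\gamma$, so that
$$s_1=\psi_1+\theta_2\beta,\qquad s_2=\psi_2+\theta_1\beta .$$

With the usual factor $z^{-(\lambda,\alpha_i)/\kappa}$, the charges act on every $\mathbb W(\lambda)$ with $\lambda$ in the root lattice. The factor $(z-w)^q$ from the exponentials cancels the simple pole of $s_1(z)s_2(w)$. So all the OPEs $S_i(z)S_j(w)$ are regular, and $S_i^2=0$, $S_1S_2=\pm S_2S_1$. Hence the vectors
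$$v_r=S_1S_2\,\gamma_0^r|\alpha_1+\alpha_2\rangle\in\mathbb W,\qquad r\ge1,$$
lie in the joint kernel. They have degree $q$ and distinct weights $(1-r)(\alpha_1+\alpha_2)$.

Only the term $\psi_1(z)\theta_1(w)\beta(w)$ contributes to the coefficient of $\psi_{1,-q}\theta_{1,0}\gamma_0^{r-1}|0\rangle$ in $v_r$. Up to sign, this coefficient is
$$r\,\mathrm{Res}_z\mathrm{Res}_w\,(w^{-1}-z^{-1})^q\,z^{q-1}w^{-1}=(-1)^qr\neq0 .$$
So the joint kernel is infinite-dimensional in degree $q$, whereas the current algebra is finite-dimensional in each degree. The generic-level description is false at all these levels.

## 6 Discussions

We have determined the image of the $osp(2n|2n)$ realization at every level. For $k\neq2$ it is given by the $2n$ screening currents of [8] and their first derivatives in the level. At $k=2$ it is given by Theorem 1.

The centre at the critical level has been determined for $gl(1|1)$ [16], $gl(n|1)$ [17] and $osp(1|2n)$ [18], and the general case is raised as a problem in [17]. Corollary 1 describes its image in $\pi$, for every algebra of section 2, in terms of the rank-one centres. It does not provide generators.

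Two further questions are not settled here. We have not decided, for $n\geq2$, at which of the remaining rational levels the logarithmic condition is really needed. Also, for $osp(2m+1|2n)$ and the exceptional superalgebras we have proved Theorem 1 but not the first-order form (5.3).

## Appendix A: The rank-one cases

Since $S_\alpha=1\otimes S_\alpha^{\mathfrak l_\alpha}$, we may take $\mathfrak g=\mathfrak l_\alpha$. We work over $A$ and write $V$ for the image of the current algebra. In both cases below $s_\alpha=\beta$, so $S_\alpha$ acts on tops as $\partial/\partial\gamma_0$.

### A.1 Isotropic root

The currents are
$$E=\beta,\qquad \Phi(h)=a_h-(\alpha,h):\!\gamma\beta\!:,\qquad F=a_\alpha\gamma+\hat\kappa\,\partial\gamma .$$
Let $Z\subset\mathbb W(\lambda)$ be generated from $|\lambda\rangle$ by the $a_{\alpha,-j}$ $(j\geq1)$ and the $\gamma_{-j}$ $(j\geq0)$. The negative modes of $E$ and $\Phi(h)$ generate $\mathbb W(\lambda)$ from $Z$, by induction on the number of oscillators $a$. It therefore suffices to study $Z\cap I(\lambda)$.

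Since $(\alpha,\alpha)=0$, the currents $a_\alpha=\Phi(\alpha)$ and $F$ act on $Z$ by multiplication. On $Z$ write
$$e^{\varphi_\alpha(z)/\hat\kappa}\gamma(z)=\sum_{j\ge0}\tilde\gamma_jz^j.$$
The $\tilde\gamma_j$ are free odd generators of $Z$ over $A[a_{\alpha,-i}]$, with $\tilde\gamma_0=\gamma_0$. They satisfy
$$e^{\varphi_\alpha(z)/\hat\kappa}F(z)=\sum_{j\geq0}\big((\lambda,\alpha)+j\hat\kappa\big)\tilde\gamma_jz^{j-1}.$$
So $Z\cap I(\lambda)$ contains the top and is stable under $a_{\alpha,-j}$ and $((\lambda,\alpha)+j\hat\kappa)\tilde\gamma_j$. For $j\ge1$, at most one of these coefficients is not a unit, and that one is $jt$. Since $\tilde\gamma_j^2=0$, Lemma 2 follows.

For $\lambda=0$ and $\lambda=-\alpha$ we obtain $I(\lambda)=\mathbb W(\lambda)$. Thus $S_\alpha$ is induced from $\partial/\partial\gamma_0$, and its kernel over each $A_s$ is induced from the constants. This is Lemma 3(i) for isotropic $\alpha$. For $s=1$ it is known [19].

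### A.2 Even root

The bosons orthogonal to $\alpha$ decouple. Normalize $(\alpha,\alpha)=2$, so that $\kappa=\kappa_\alpha$. The currents are
$$E=\beta,\qquad H=a-2:\!\gamma\beta\!:,\qquad F=-:\!\gamma^2\beta\!:+\,a\gamma+(\hat\kappa-2)\partial\gamma .$$
Induction from the tops gives an exact sequence $0\to V\to I(0)\to I(-\alpha)\to0$. By Lemma 1, $\ker S_\alpha=V$ over $F$. The same holds over $A$, because $\Phi$ is injective modulo $t$. With $C=\mathrm{coker}\,S_\alpha$ we obtain
$$0\to\mathbb W(0)/I(0)\to\mathbb W(-\alpha)/I(-\alpha)\to C\to0. \tag{A.1}$$
We show that $tC=0$, and that $C=0$ unless $\alpha$ is resonant. Lemma 3 then follows from the Smith normal form of $S_\alpha$ in each weight space.

Let $\hat\delta$ be the null root, $\mathcal P$ the affine Kostant partition function, and $\ell=(\lambda,\alpha)$. Treat $\ell$ and $\kappa$ as variables. On the space of affine weight $\lambda-\zeta$, the determinant of $I(\lambda)\to\mathbb W(\lambda)$ is a nonzero constant times
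$$\prod_{j,r\ge1}(\ell+1+j\kappa-r)^{\mathcal P(\zeta-r(\alpha+j\hat\delta))}. \tag{A.2}$$
Formulas of this kind are due to Frenkel [20]. We include a short proof.

The Shapovalov map of the Verma module $M(\lambda)$ factors through $I(\lambda)\to\mathbb W(\lambda)$. So our determinant divides the Kac–Kazhdan determinant [21]. The latter is the product of (A.2), a power of $\kappa$, and factors $\ell+1-r$ and $-\ell-1+j\kappa-r$.

Use a PBW basis in which the modes $F_{-j}$ act first on the top. To leading order in $(\ell,\kappa)$, they act as multiplication by $(\ell+j\kappa)\gamma_{-j}$. The modes $E_{-j}$ and $H_{-j}$ do not involve $\ell$ or $\kappa$, and they generate $\mathbb W(\lambda)$ freely from the polynomials in the $\gamma_{-j}$. Hence the leading term of the determinant is a nonzero constant times
$$\prod_{j\geq1}(\ell+j\kappa)^{m_j},\qquad m_j=\sum_{r\geq1}\mathcal P(\zeta-r(\alpha+j\hat\delta)).$$
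Up to a constant, (A.2) is the only divisor of the Kac–Kazhdan determinant with this leading term.

Now substitute $\hat\kappa=\kappa+t$. Each factor of (A.2) vanishes to order at most one in $t$. So the character of $\mathbb W(\lambda)/I(\lambda)$ as a complex vector space is
$$\sum\mathrm{ch}\,M(\lambda-r(\alpha+j\hat\delta)),$$
summed over $j,r\geq1$ with $r=\ell+1+j\kappa$. For $\ell=0,-2$ the sum is empty unless $\kappa=p/q>0$, with $p$ and $q$ coprime positive integers. In that case put, for $i\ge1$,
$$\mu_{2i}=-ip\,\alpha-iq(ip-1)\hat\delta,\qquad \mu_{2i+1}=-(ip+1)(\alpha+iq\hat\delta).$$
The weights $\mu_{2i}$ come from $\ell=-2$, and the weights $\mu_{2i+1}$ from $\ell=0$.

If $p=1$, the term $\mu_2$ is absent and $\mu_{2i+2}=\mu_{2i+1}$. Then (A.1) gives $C=0$.

If $p\ge2$, then (A.1) gives
$$\mathrm{ch}\,C=\sum_{s\ge2}(-1)^s\,\mathrm{ch}\,M(\mu_s). \tag{A.3}$$
The weight $0$ is regular and dominant for its integral Weyl group. This is the infinite dihedral group generated by the reflections in $\alpha$ and $q\hat\delta-\alpha$. We have $\mu_s=w_s\cdot0$ with $w_s$ of length $s$.

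By the Kazhdan–Lusztig character formula [22], $[M(w\cdot0):L(y\cdot0)]$ equals $1$ if $w\le y$ and $0$ otherwise, since all dihedral Kazhdan–Lusztig polynomials equal $1$. The $w_s$ form an increasing chain. So each irreducible character occurs in (A.3) with multiplicity $0$ or $1$.

The layers $t^iC/t^{i+1}C$ lie in category $\mathcal O$ at level $\kappa-2$, and their characters add up to $\mathrm{ch}\,C$. The layer $tC/t^2C$ is a quotient of $C/tC$, so any composition factor of it would occur at least twice in (A.3). Hence $tC=t^2C$. Each weight space of $C$ has finite length, so $tC=0$. $\square$
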